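# Braids of typical orbits recover topological entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iterate a surface diffeomorphism on $n$ independent random points, and measure how fast a rubber band caught on them is stretched. Budišić and Thiffeault conjectured that, for a general class of mixing systems, this rate tends to the topological entropy as $n\to\infty$. We prove this for every $C^\infty$ surface diffeomorphism and every weakly mixing invariant measure of full support and positive entropy. For every smooth area-preserving surface diffeomorphism, ergodic or not, we show that the limit lies between the metric and the topological entropy.

## 1. Introduction

Let $S$ be a compact connected oriented Riemannian surface, possibly with boundary. Let $f$ be an orientation-preserving $C^2$ diffeomorphism of $S$. Throughout, $\mu$ is a non-atomic invariant probability measure of full support with $\mu(\partial S)=0$.

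For $n\ge4$, let $\mathrm{Conf}_n$ be the space of $n$-tuples $x$ of distinct interior points, and put $X_x=\operatorname{int}S\setminus x$. For an essential (nontrivial, nonperipheral) simple closed curve $\alpha$ in $X_x$, let $|\alpha|_x$ be the infimum of Riemannian lengths in its homotopy class. The *braiding exponent* is
$$\beta_n(x)=\lim_{t\to\infty}\frac1t\log A_t(x),\qquad A_t(x)=\sup_\alpha\frac{|f^t\alpha|_{f^tx}}{|\alpha|_x}.$$
It exists $\mu^n$-almost everywhere by Kingman's theorem. For independent $\mu$-random points $x_1,x_2,\dots$, the sequence $\beta_n(x_1,\dots,x_n)$ is nondecreasing. Its limit $\beta_\infty$ is almost surely constant, by the Hewitt–Savage law.

### Previous results

* Gambaudo and Pécou [GP] introduced these exponents on the disc. Using Yomdin's theorem [Y], they proved $\beta_n\le h_{\rm top}(f)$ for $C^\infty$ maps, extending Bowen's bound for periodic orbits.
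* Braids of specially chosen *periodic* orbits approximate $h_{\rm top}(f)$. This is due to Alves and Meiwes [AM, Theorem B.1], building on Katok–Mendoza, Hall and Franks–Handel. Meiwes [Me] extended it to three-dimensional flows.
* *Typical* orbits are the ones used to estimate entropy from trajectory data [T, BT, RSSM]. Budišić and Thiffeault [BT] observed numerically that their finite-time braiding exponents approach $h_{\rm top}$, and conjectured this for a general class of ergodic, mixing systems. The question is raised again in [F]. To my knowledge, the evidence so far has been numerical.

### New results

Call an invariant measure *weakly mixing up to a period* if it equals $\frac1r\sum_{i<r}f^i_*\nu_0$, where $\nu_0$ is invariant and weakly mixing for $f^r$.

**Theorem A.** *If $\mu$ has positive entropy and is weakly mixing up to a period, then $\beta_\infty\ge h_{\rm top}(f)$. If moreover $f$ is $C^\infty$, then almost surely*
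$$\beta_n(x_1,\dots,x_n)\nearrow h_{\rm top}(f).$$

By Pesin's theorem [P], this covers every ergodic area-preserving diffeomorphism with a positive Lyapunov exponent. The limit is the topological entropy even when the entropy of $\mu$ is much smaller.

The next theorem needs no entropy assumption.

**Theorem B.** *Let $S$ be the disc or the sphere, let $f$ be $C^\infty$, and let $\mu$ be weakly mixing. Then either $\beta_n=0$ almost everywhere for all $n$, or $\beta_\infty=h_{\rm top}(f)$.*

The last theorem needs no ergodicity. A *Pesin component* of an area-preserving map is an absolutely continuous ergodic probability measure with nonzero Lyapunov exponents.

**Theorem C.** *Let $f$ be $C^\infty$ and let $\mu$ be normalized area. Then $\beta_\infty\ge h_{\rm top}(f|_{\operatorname{supp}\nu})$ for every Pesin component $\nu$. In particular,*
$$h_\mu(f)\le\beta_\infty\le h_{\rm top}(f).$$

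For smooth mixing systems on the disc, one possibility remains undecided: $h_{\rm top}(f)>0$ while $h_\mu(f)$ and all the $\beta_n$ vanish.

### Method

Many random orbits are usually dense enough to detect a horseshoe. For fixed $n$, however, they fail to be dense at a positive fraction of times. Even a rare failure could reverse the braid and cancel all earlier growth.

Masai [Ma] met the same backtracking when proving that entropy equals drift for random walks on mapping class groups. His idea is to treat the sequence as a pseudo-Anosov map, with its own stable and unstable foliations, and to observe it only at good times supplied by the ergodic theorem. We apply this idea to a *fixed sub-braid*. Its laminations carry horseshoe crossings from one good time to the next, with constants independent of the total number of strands (§4). An entropy argument supplies the sub-braid (§5).

Our increments are not independent, so we use Masai's method rather than his theorem. The stationary laminations are in the spirit of Karlsson [K], and §5 adapts the idea of Ledrappier's invariance principle [L].

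When citing results about closed surfaces, we extend $f$ to a closed surface $\hat S\supset S$. Curves and laminations form locally trivial bundles over $\mathrm{Conf}_n$, so all choices below can be made measurably.

## 2. Lengths and geodesics

Give $X_x$ the complete hyperbolic metric in its conformal class, and write $\ell_x$ for geodesic length. Write $i(\cdot,\cdot)$ for geometric intersection number.

We use the following standard facts [FLP]. For $x$ in a compact subset of $\mathrm{Conf}_n$, there are finite filling families of curves $\mathcal F_x$ of bounded total length such that, with uniform constants,
$$|\alpha|_x\asymp\ell_x(\alpha)\asymp i(\alpha,\mathcal F_x),\qquad i(\alpha,\alpha')\lesssim|\alpha|_x|\alpha'|_x. \tag{1}$$
The Riemannian length of the geodesic representative is also comparable to $|\alpha|_x$. The number of simple curves with $|\alpha|_x\le B$ is at most polynomial in $B$.

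Suppose $x$ and $y=f^tx$ lie in this compact set. Then
$$|f^t\alpha|_y\asymp i(\alpha,f^{-t}\mathcal F_y)\lesssim|\alpha|_x\,i(\mathcal F_x,f^{-t}\mathcal F_y).$$
Hence
$$A_t(x)\asymp|f^t\mathcal F_x|_y\asymp i(f^t\mathcal F_x,\mathcal F_y)\asymp A_{-t}(y). \tag{2}$$
For a smooth time-periodic flow on the disc, the finite-time exponent of [BT] is $1/t$ times the logarithm of such an intersection number. It also records twisting about the boundary, which is at most linear in $t$. So it converges in probability to $\beta_n$.

The map $f$ is bi-Lipschitz and $K$-quasiconformal for some $K$. By Wolpert's inequality, it changes geodesic lengths by a factor of at most $K$. Almost every configuration returns to some compact set with positive frequency, so the gaps between returns are $o(|t|)$. A sequence with bounded increments that is bounded at these returns is therefore $o(|t|)$. This gives, almost everywhere:

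* The lengths $|f^t\alpha|$ and $\ell(f^t\alpha)$ have the same upper exponential growth rate.
* The length $\mathrm{sys}_t$ of the shortest closed geodesic of $X_{f^tx}$ satisfies $\log\mathrm{sys}_t=o(|t|)$.
* The exponent $\beta_n(x)\ge0$ is the largest upper growth rate of a member of any finite filling family.

The last statement gives monotonicity in $n$. For $C^\infty$ maps it also gives $\beta_n\le h_{\rm top}(f)$, because Yomdin's theorem bounds the growth rate of a smooth curve by the entropy.

Call a curve *forward fast* if its upper growth rate under $f$ is positive, and *backward fast* if this holds for $f^{-1}$.

**Lemma 1.** *Let $g$ be an iterate of $f$. There is a constant $D$, independent of $n$ and $x\in\mathrm{Conf}_n$, with the following properties.*

*(a) Let $\alpha$ be a closed geodesic of $X_x$, traversed once with a weakly monotone parametrization. The geodesic homotopic to $g\alpha$ has such a parametrization $\alpha'$ for which suitable lifts of $\alpha'$ and $g\alpha$ are pointwise within hyperbolic distance $D$.*

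*(b) For every $\eta>0$ there is $\varepsilon>0$ such that, if $gx$ is $\varepsilon$-dense, then $\alpha'$ and $g\alpha$ are pointwise within Riemannian distance $\eta$.*

*Proof.* (a) A quasiconformal homeomorphism of $\mathbb H^2$ is a quasi-isometry with constants depending only on its dilatation. By the Morse lemma, a lift of $g\alpha$ stays uniformly close to a geodesic. Its projection to that geodesic is continuous and backtracks by a bounded amount. Take the running maximum of this projection as $\alpha'$.

(b) Fix $c>0$. By Bloch's theorem, a holomorphic map from the unit disc to $\hat S$ with derivative at least $c$ at $0$ covers a ball of some radius depending only on $c$. Apply this to the universal covering maps of $X_{gx}$. If $\varepsilon$ is small, the hyperbolic metric is then at least $D/\eta$ times the Riemannian metric. ∎

## 3. Horseshoes

By a *horseshoe* we mean a hyperbolic set $\Lambda=\bigcup_if^i\Lambda_0$, where an iterate of $f$ on $\Lambda_0$ is conjugate to a full shift. Katok's theorem [KH, Supplement, §5] approximates every ergodic measure of positive entropy, weakly and in entropy, by horseshoes. Thus a positive $h_{\rm top}(f)$ is the supremum of the entropies of horseshoes meeting $\operatorname{int}S$.

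Let $p\in\operatorname{int}S$ be a saddle fixed by an iterate $g$ of $f$. Take a chart at $p$ whose horizontal and vertical axes lie in $W^u(p)$ and $W^s(p)$.

* A *horizontal* is a path in $[-1,1]^2$ joining the left and right sides. A *vertical* joins the top and bottom.
* An *su-rectangle* is the image of $[-1,1]^2$ under an embedding of $[-2,2]^2$ that sends $\{\pm1\}\times[-2,2]$ onto compact subarcs of $W^s(p)$, and $[-2,2]\times\{\pm1\}$ onto compact subarcs of $W^u(p)$.
* A sequence of paths $\sigma_t:I\to S$ is *$\eta$-accurate on $[a,b]$* if $\sigma_{t+1}$ is pointwise $\eta$-close to $g\sigma_t$ for $a\le t<b$.

A path *contains* another if the latter is its restriction to a subinterval. It *crosses* an annulus if it contains a path in the annulus joining the two boundary circles.

**Lemma 2.** *Let $\Lambda$ be a horseshoe meeting $\operatorname{int}S$. Let $0<h<h_{\rm top}(f|_\Lambda)$ and $r\ge1$. One can choose $g=f^q$ with $r\mid q$, a point $p$, a chart, and an integer $L\ge e^{qh}$ so that the following hold.*

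**(H0)** *There are arbitrarily small su-rectangles whose interiors meet $\Lambda$.*

**(H1)** *For small $\eta$, let $(\sigma_t)$ be $\eta$-accurate on $[0,1]$. If $\sigma_0$ is a horizontal, then $\sigma_1$ contains $L$ horizontals on disjoint intervals. If $\sigma_1$ is a vertical, then $\sigma_0$ contains a vertical.*

**(H2)** *For every compact arc $u\subset W^u(p)$ and $\rho>0$ there are $a,\eta$ with this property. If $(\sigma_t)$ is $\eta$-accurate on $[0,a]$ and $\sigma_0$ is a horizontal, then $\sigma_a$ contains a path in the $\rho$-neighbourhood of $u$ whose endpoints are $\rho$-close to those of $u$. The time-reversed statement holds for verticals.*

**(H3)** *The boundary of any su-rectangle has arbitrarily thin annular neighbourhoods $A$ for which there are $a,\eta$ with this property. If $(\sigma_t)$ is $\eta$-accurate on $[-a,a]$ and $\sigma_0$ crosses $A$, then $\sigma_a$ contains a horizontal or $\sigma_{-a}$ contains a vertical.*

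*Proof.* Choose an iterate $F$ of $f^r$ that acts on $\Lambda_0$ as a full shift on $L_0$ symbols, fixes an interior point $p\in\Lambda_0$, and expands and contracts by factors at least $4$. Choose a continuous family of small charts centred at the points of $\Lambda_0$, with axes tangent to $E^u$ and $E^s$. At $p$, let the axes lie in the invariant manifolds.

Horizontals are now defined at every $y\in\Lambda_0$. A *strict* horizontal is a path in $[-2,2]\times[-\frac12,\frac12]$ joining its left and right sides. For small enough charts we have:

1. A path close to a strict horizontal at $y$ contains a horizontal at every point near $y$.
2. The $F$-image of a horizontal at $y$ contains a strict horizontal at $Fy$.
3. If a path in the unit box at $p$ meets both sides of the vertical axis, then all its high iterates contain strict horizontals, which approach the horizontal axis. The time needed depends only on how far the path extends on the two sides.

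The time-reversed statements also hold. By (1) and uniform continuity, it suffices to produce strict horizontals and verticals for exact orbits of paths.

For (H1), consider orbit segments $y,\dots,F^ny$ in $\Lambda_0$ that begin and end near $p$. They have $L_0^{n-O(1)}$ different itineraries. Following each itinerary by (1) and (2), we find that the $F^{n+2}$-image of a horizontal at $p$ contains a strict horizontal at $p$. Different itineraries give disjoint parameter intervals, because the charts are small. Take $g=F^{n+2}$ with $n$ large. The claim about verticals follows from the reverse of (2).

Statement (H2) follows from (3), since $u$ lies in an iterate of the horizontal axis.

For (H3), use the coordinates of the rectangle, and let $A$ lie between the squares of half-sides $1-\delta$ and $1+\delta$. A path crossing $A$ traverses the width of a thin strip along one of the four sides. Suppose this side is stable. A fixed iterate sends it into the vertical axis at $p$. For small $\delta$, that iterate sends the strip into the unit box, with its two long edges on opposite sides of the axis. Now apply (3). An unstable side is treated by reversing time.

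For (H0), choose homoclinic points of $\Lambda_0$ near $p$ on each axis, on sides from which $\Lambda_0$ accumulates at $p$. Their local invariant manifolds, together with the axes, bound the required rectangle. ∎

## 4. From one fast sub-braid to the entropy of a horseshoe

Fix $g=f^q$, $p$ and $L$ as in Lemma 2, and let $\gamma$ bound an su-rectangle. By Poincaré recurrence, $W^s(p)\cup W^u(p)$ is $\mu$-null. So all the curves $g^j\gamma$ lie in $X_x$ for almost every $x$.

**Theorem 3.** *Let $m\ll\mu^k$ be a $g$-invariant ergodic probability measure. Suppose that, for $m$-almost every $x$, the family $\{g^j\gamma\}_{j\in\mathbb Z}$ contains a forward fast curve and a backward fast curve of $X_x$. Then $\beta_\infty\ge(\log L)/q$.*

In this section time is measured in iterates of $g$, and $X_t=X_{g^tx}$.

### 4.1 Stationary laminations

Let $\mathcal K(x)$ be the closure of the essential curves $g^j\gamma$ in the space of projective measured laminations of $X_x$. These sets are compact and equivariant. The function
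$$\varphi(x,[\lambda])=\log\frac{\ell_{gx}(g\lambda)}{\ell_x(\lambda)}$$
is bounded and continuous on fibres. By hypothesis, the maximum over $\mathcal K(x)$ of its Birkhoff sums has a positive Kingman limit $\chi$.

For each $t$, choose measurably a maximizer of the $t$-th sum. Lift $m$ to this section and average its first $t$ images. Measures with marginal $m$ on a measurable family of compact sets form a compact set in the narrow topology [A, §§1.5–1.6]. A limit of the averages is invariant and gives $\varphi$ the integral $\chi$. Choose an ergodic component with positive integral. Its marginal is still $m$.

Do the same for $g^{-1}$, and join the two measures independently over $m$. We obtain a measure-preserving system $(\Omega,\mathbb P,T)$ of triples $\omega=(x,\lambda^s,\lambda^u)$, with both laminations in $\mathcal K(x)$. Normalize them to have length one on $X_x$, and write $\ell_t(\lambda)=\ell_{g^tx}(g^t\lambda)$. By Birkhoff's theorem, there are $\chi^s,\chi^u>0$ such that
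$$\ell_t(\lambda^s)=e^{-\chi^st+o(|t|)},\qquad \ell_t(\lambda^u)=e^{\chi^ut+o(|t|)}\qquad(t\to\pm\infty). \tag{3}$$

### 4.2 Widths

Let $\lambda$ be either lamination. For $a,b$ in the universal cover of $X_t$, let $d_t(a,b)$ be the measure of the lifted leaves of $g^t\lambda$ that meet the segment $[a,b]$. This satisfies the triangle inequality. The *width* of a path in $X_t$ is the $d_t$-diameter of a lift. We write $W_t^s$ and $W_t^u$ for the two widths.

A *chain* is a sequence of paths $\sigma_t:I\to X_t$, indexed by an interval of integers, such that $\sigma_{t+1}$ and $g\sigma_t$ have lifts pointwise within hyperbolic distance $D$. A *subchain* is obtained by restricting $I$.

Let $a',b'$ be within $D$ of $\tilde ga,\tilde gb$. By the Morse lemma, there is $D_1\ge1$, depending only on $g$, with this property: a leaf farther than $D_1$ from $a$ and $b$ separates them exactly when its straightened image separates $a'$ and $b'$. Let $w_t$ be the supremum of the measure of the leaves meeting a ball of radius $D_1$. Then every chain satisfies
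$$|W_{t+1}-W_t|\le2w_t. \tag{4}$$

We claim that $w_t\lesssim\ell_t(\lambda)\min(1,\mathrm{sys}_t)^{-2}$. A leaf meeting the ball has length at least $2$ in the concentric ball of radius $D_1+1$. The lamination avoids the standard cusp neighbourhoods, so each of its points has $O(\min(1,\mathrm{sys}_t)^{-2})$ lifts in that ball. This proves the claim. By (3),
$$\sum_{t\ge0}w_t^s<\infty,\qquad\sum_{t\le0}w_t^u<\infty. \tag{5}$$

**Lemma 4.** *For almost every $\omega$:*

*(a) Each of $\lambda^s,\lambda^u$ has positive intersection with some $g^j\gamma$.*

*(b) There is a finite set $J\subset\mathbb Z$ such that, for any compact annular neighbourhoods $A_j\subset X_0$ of $g^j\gamma$ $(j\in J)$, every path of sufficiently large width $W_0^s$ crosses some $A_j$.*

*Proof.* (a) By (3) and the systole estimate, $\lambda$ is not a weighted multicurve. So it has a minimal component that is not a closed curve. Let $Y$ be the subsurface this component fills, and let $\delta$ be an essential curve in $Y$. Then $i(\delta,\lambda)>0$.

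If all $g^j\gamma$ had zero intersection with $\lambda$, they could be isotoped off $Y$, and so would miss $\delta$. Since $[\lambda]\in\mathcal K(x)$, this would give $i(\delta,\lambda)=0$.

(b) Choose finitely many essential curves $g^j\gamma$, $j\in J$, that fill the same subsurface as the whole family. A closed curve disjoint from them has zero intersection with the whole family, and hence with $\lambda^s$.

The lifts of their geodesic representatives cut $\mathbb H^2$ into convex tiles, finitely many up to deck transformations. The stabilizer of a tile is finitely generated. Each of its elements has translation length zero on the real tree dual to $\lambda^s$. By Serre's lemma, the stabilizer fixes a point of the tree. Modulo its stabilizer, the tile is compact apart from cusps and funnels, which $\lambda^s$ does not enter. So the tiles have uniformly bounded $d_0$-diameter.

Two points at large $d_0$-distance are therefore separated by many of the lifted geodesics. Each lifted annulus lies within a fixed distance of its geodesic. Only boundedly many of these geodesics come that close to either point. Thus some lifted annulus separates the two points, and every path joining them crosses it. ∎

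### 4.3 Passing between good times

The next two lemmas are the core of the proof. The first turns a horizontal into width that survives all later times. The second turns such width back into a horizontal. Neither assumes accuracy outside a bounded window.

**Lemma 5.** *For almost every $\omega$ and every sufficiently large $\tau$, there are $\eta,C>0$ with the following property. If a chain is $\eta$-accurate on $[-\tau,\tau]$ and $\sigma_{-\tau}$ is a horizontal, then some subchain satisfies*
$$W_t^s\ge1/C\ \text{ for all }t\ge\tau,\qquad W_\tau^u\le C.$$
*Likewise, if $\sigma_\tau$ is a vertical, then $W_t^u\ge1/C$ for all $t\le-\tau$.*

*Proof.* Choose $j$ with $i(\lambda^s,g^j\gamma)=12c>0$. By recurrence, there are arbitrarily large $b$ for which $g^bx$ avoids a fixed neighbourhood of $p$. By the Schwarz lemma, the hyperbolic metrics of these $X_b$ are uniformly bounded near $p$. The stable sides of $g^{b+j}\gamma$ shrink to $p$. So we can fix $b\ge0$ such that these sides have hyperbolic length at most $1$ and, by (5), $\sum_{t\ge b}w_t^s\le c$.

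Lift one circuit of $g^{b+j}\gamma$. Its endpoints have $d_b$-distance at least $12c$. Each stable side contributes at most $c$. Hence one unstable side $u$ has a lift whose endpoints are at distance at least $5c$.

Choose a closed disc neighbourhood of $u$ in $X_b$. Apply (H2) with $\rho$ so small that the resulting path lies in this disc, with lifted endpoints within hyperbolic distance $1$ of those of $u$. If $\tau\ge\max(b,a-b)$ and $\eta$ is small, then (H1) and (H2) give a subchain whose path at time $b$ has this form.

For this subchain $W_b^s\ge3c$, and $W_b^u$ is bounded by the width of the disc. By (4), $W_t^s\ge c$ for all $t\ge b$, and $W_\tau^u$ is bounded independently of the chain. The last assertion follows by reversing time. ∎

**Lemma 6.** *For almost every $\omega$ and every sufficiently large $\tau$, there are $\eta,C>0$ with the following property. Suppose a chain is $\eta$-accurate on $[-\tau,\tau]$ and satisfies*
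$$W_0^s\ge C,\qquad W_t^u<1/C\ \text{ for some }t\le-\tau.$$
*Then $\sigma_\tau$ contains a horizontal.*

*Proof.* Choose the annuli in Lemma 4(b) as in (H3). By (H3) and (H1), there is $a=a(\omega)$ such that, for large $C$ and small $\eta$, either $\sigma_a$ contains a horizontal or $\sigma_{-a}$ contains a vertical. In the first case (H1) finishes the proof.

We exclude the second case. By recurrence, there are $\tau'$ and $b\ge a+\tau'$, depending only on $\omega$, such that Lemma 5 holds at $T^{-b}\omega$ with window $\tau'$. Take $\tau\ge b+\tau'$ and $\eta$ small. By (H1), $\sigma_{-b+\tau'}$ contains a vertical. Lemma 5 then gives $W_t^u\ge c'$ for all $t\le-b-\tau'$, where $c'>0$ does not depend on the chain. This contradicts the hypothesis once $1/C\le c'$. ∎

### 4.4 Proof of Theorem 3

Fix $0<\delta<1/4$. Choose $\tau$, then $\eta$ and $C$, then $\tau_1\ge\tau$, so that the following hold on a set $G\subset\Omega$ of measure greater than $1-\delta$. Lemmas 5 and 6 hold with these constants, $\eta$ is small enough for (H1), and
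$$\ell_t(\lambda^s)\le C^{-2},\qquad\ell_t(\lambda^u)>C^2\qquad\text{for all }t\ge2\tau_1. \tag{6}$$
Fix an integer $M>4\tau_1/\delta$, and let $\varepsilon$ be given by Lemma 1(b).

Only now do we add $N-k$ independent $\mu$-random points to $x$, obtaining $y\in\mathrm{Conf}_N$. Put
$$a_i=iM+2\tau_1,\qquad b_i=(i+1)M-2\tau_1.$$
Call the block $[iM,(i+1)M]$ *good* if:

* both $T^{iM+\tau_1}\omega$ and $T^{(i+1)M-\tau_1}\omega$ lie in $G$;
* $g^ty$ is $\varepsilon$-dense at every time $t$ in the block;
* $g^{b_i}y$ lies in a fixed compact subset of $\mathrm{Conf}_N$.

Since $\mu$ has full support, we can choose $N$, and then the compact set, so that a block is good with probability at least $1-4\delta$. By Birkhoff's theorem, good blocks have an asymptotic frequency $\vartheta$ with $\mathbb E\vartheta\ge1-4\delta$.

Choose $\alpha=g^j\gamma$ with $i(\alpha,\lambda^s)>0$. For $t\ge0$, let $\alpha_t$ be the geodesic of $g^t\alpha$ in the $N$-punctured surface $X_{g^ty}$, parametrized inductively by Lemma 1(a). The inclusion $X_{g^ty}\subset X_t$ decreases hyperbolic distances. So $(\alpha_t)$ is a chain for the $k$-point configuration, and it is $\eta$-accurate on good blocks.

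Let $Z_t$ be the largest number of horizontals in $\alpha_t$ on intervals with disjoint interiors. For a good block $i$, (H1) gives
$$Z_{b_i}\ge L^{M-4\tau_1}Z_{a_i}. \tag{7}$$
We claim that, for any two good blocks $i<i'$,
$$Z_{a_{i'}}\ge Z_{b_i}. \tag{8}$$

Put $t_0=(i+1)M-\tau_1$ and $t_1=i'M+\tau_1$, so that $t_1-t_0\ge2\tau_1$. Start with a horizontal at time $b_i$. By (H1) and Lemma 5 at $T^{t_0}\omega$, it has a subchain with
$$W_{t_1}^s\ge1/C,\qquad W_{t_0+\tau}^u\le C,$$
where the laminations are normalized at time $t_0$. Normalize them instead at time $t_1$. By (6), the bounds become
$$W_{t_1}^s\ge C,\qquad W_{t_0+\tau}^u<1/C.$$
Since $t_0+\tau\le t_1-\tau$, Lemma 6 applies at $T^{t_1}\omega$. With (H1), it gives a horizontal at time $a_{i'}$ inside the original parameter interval. This proves (8).

To start the count, return to the normalization at time $0$. The whole chain has $W_t^s\ge i(\alpha,\lambda^s)>0$ for all $t$, and $W_0^u<\infty$. By (3) and Lemma 6, $Z_{a_i}\ge1$ for every sufficiently late good block.

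Every horizontal has Riemannian length bounded below. By (1), $Z_{b_i}\lesssim|g^{b_i}\alpha|_{g^{b_i}y}$ for good blocks. Combining (7) and (8),
$$q\,\beta_N(y)\ge\vartheta\,(1-\delta)\log L.$$
Since $m\ll\mu^k$, we have $\beta_N(y)\le\beta_\infty$ almost surely. Take expectations and let $\delta\to0$. ∎

## 5. Positive entropy produces fast curves

**Proposition 7.** *Let $g$ be an iterate of $f$. Let $\nu$ be the average of finitely many $g$-invariant weakly mixing measures $\nu_0,\dots,\nu_{r-1}$ of positive entropy. Suppose that $\nu$-almost every point is a Lebesgue density point of $\operatorname{supp}\nu$.*

*Then there is a finite product $m=\nu_0\times\nu_0\times\nu_{i_2}\times\dots\times\nu_{i_{k-1}}$ with the following property. For $m$-almost every $(x,z_1,\dots,z_{k-1})$, every curve bounding a disc that contains exactly the marked points $x,z_1$ is forward and backward fast.*

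Such a product is ergodic, by weak mixing.

We use the following results of Pesin theory [P; LS; LY]. The measure $\nu_0$ is hyperbolic, and has measurable partitions $\xi^s,\xi^u$ whose atoms lie in compact segments of stable and unstable leaves. The partitions $g^t\xi^s$ and $g^{-t}\xi^u$ increase to the partition into points. Moreover
$$H(g\xi^s\mid\xi^s)=H(g^{-1}\xi^u\mid\xi^u)=h_0:=h_{\nu_0}(g),$$
and the conditional measures on the atoms are non-atomic.

*Proof.* **Step 1: a grid of marked points.** There are a small chart and a set $E$ with $\nu_0(E)>0$ with this property. If two points of $E$ lie in one atom of $\xi^u$, the leaf segment joining them is a graph of slope at most $1/100$ over the horizontal axis. The same holds for $\xi^s$ and the vertical axis.

To obtain them, choose coordinates in which the Oseledets directions are close to the axes on a set of positive measure. Each atom lies in an embedded compact $C^1$ arc. So at each point of this set the required property holds within some positive radius. Restrict to a subset of small diameter on which this radius is bounded below. We may assume that the complement of the closed chart has positive $\nu_0$-measure.

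Take a square grid of small mesh $\rho$. Keep the cells that meet $E$ and have all four vertices in $\operatorname{supp}\nu$. Let $E'$ consist of the points of $E$ in the central squares, of side $0.9\rho$, of the kept cells. Averaging over translations of the grid, the density hypothesis gives mean measure $(0.81-o(1))\nu_0(E)$ for $E'$ as $\rho\to0$.

For $*=s,u$, let $\theta^*(x)$ be the largest conditional measure of a cell in the atom $\xi^*(x)$. By non-atomicity, $\int\theta^*d\nu_0\to0$ as $\rho\to0$, uniformly in the translation. Fix a grid with
$$\int(\theta^s+\theta^u)\,d\nu_0<\nu_0(E'). \tag{9}$$

Let $z_1$ have law $\nu_0$. For each vertex of a kept cell, add a point $z_j$ whose law is some $\nu_i$ with that vertex in its support. Let $m'$ be the product law of $z=(z_j)$, and put $m=\nu_0\times m'$.

Let $U$ be the set of $z$ for which $z_1$ is outside the closed chart and each other $z_j$ is within $\rho/100$ of its vertex. Then $m'(U)>0$. For $z\in U$, replace the cells by the convex quadrilaterals with these marked points as vertices.

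By Poincaré recurrence, almost surely no $z_j$ lies on the stable or unstable leaf of $x$.

**Step 2: a topological constraint.** Let $z\in U$ and $x\in E'$. Let $R$ be a path in $X_z$ from $x$ to the puncture $z_1$, and lift it to the universal cover. Its initial point lies in a lifted cell, whose complement consists of four half-planes. The lifted path ends in one of them. Call $R$ *sideways* if this is the left or right half-plane, and *upright* otherwise.

> **(∗)** Let $x,x'\in E'$ lie in different cells and in one atom of $\xi^u$. Suppose $R$ is homotopic to the leaf segment $[x,x']$ followed by $R'$. Then $R$ and $R'$ are not both upright. For $\xi^s$, they are not both sideways.

To see this, suppose $x'$ is to the right of $x$. Lift the segment, and let $\tilde C,\tilde C'$ be the lifted cells at its ends. The segment leaves the cell of $x$ through its right side and does not return. So $\tilde C'$ lies beyond the right side of $\tilde C$. Likewise, $\tilde C$ lies beyond the left side of $\tilde C'$.

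The upper and lower half-planes of $\tilde C$ are joined to the interior of $\tilde C$ without meeting $\tilde C'$. Hence they lie in the left half-plane of $\tilde C'$. Since the two lifted paths have the same end, $R'$ is sideways whenever $R$ is upright. The stable case is symmetric.

**Step 3: a slow arc.** Suppose that, with positive probability, some curve around $x,z_1$ is not forward fast. By ergodicity this holds almost surely. For $y=(x,z)$, choose such a curve $c_0(y)$ measurably. Let $R_0(y)$ be the arc from $x$ to $z_1$ in the disc it bounds. Put
$$c_t(y)=g^tc_0(g^{-t}y),\qquad R_t(y)=g^tR_0(g^{-t}y).$$
By invariance of $m$,
$$t^{-1}\log^+|c_t(y)|_y\to0\quad\text{in probability}. \tag{10}$$

For $x,x'$ on the same stable or unstable leaf, call $(x,z)$ and $(x',z)$ *$t$-equivalent* along that leaf if $R_t(x,z)$ is homotopic in $X_z$ to $[x,x']$ followed by $R_t(x',z)$. Each leaf has countably many classes, and $g$ carries $t$-equivalence to $(t+1)$-equivalence. From now on, regard $\xi^s,\xi^u$ as partitions of the product space, with $z$ fixed on each atom.

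**Step 4: few arcs are upright.** The partitions $g^{-t}\xi^u$ increase to points. By martingale convergence, the conditional measure of the $0$-class of $y$ in $(g^{-t}\xi^u)(y)$ tends to $1$. Applying $g^t$, the conditional measure of the $t$-class of $y$ in $\xi^u(y)$ tends to $1$ in probability.

By (∗), the upright points of one class lie in a single cell. Hence
$$m\{z\in U,\ x\in E',\ R_t\text{ upright}\}\le m'(U)\int\theta^u\,d\nu_0+o(1). \tag{11}$$

**Step 5: few arcs are sideways.** Put $\xi_j=g^j\xi^s$. Let $\zeta_t$ be the partition of the atoms of $\xi_0$ into $t$-classes, and let $m_y$ be the conditional measure on $\xi_0(y)$.

In a fixed atom, the number of classes containing a point with $|c_t|\le B$ is bounded by a polynomial in $B$ that does not depend on $t$. Indeed, the atom lies in a compact leaf segment missing $z$. Cut this segment into finitely many short pieces. Slide $x$ to a fixed point of its piece by a uniformly bi-Lipschitz isotopy fixing $z$. The resulting simple curve determines the class, and §2 bounds the number of such curves.

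For any $\epsilon>0$, (10) therefore shows that, with probability tending to one, $y$ lies in one of at most $e^{\epsilon t}$ specified classes of its atom. Those of mass below $e^{-2\epsilon t}$ have total mass at most $e^{-\epsilon t}$. Thus
$$t^{-1}\log m_y(\zeta_t(y))\to0\quad\text{in probability}.$$
On the other hand, Birkhoff's theorem gives $-t^{-1}\log m_y(\xi_t(y))\to h_0$. The conditional information of $\xi_t$ given $\zeta_t$ is nonnegative, and is at least
$$-\log m_y(\xi_t(y))+\log m_y(\zeta_t(y)).$$
By Fatou's lemma,
$$H(\xi_t\mid\zeta_t)\ge th_0-o(t). \tag{12}$$

Put $\delta_t=h_0-H(\xi_1\mid\zeta_t)\ge0$. We have $g^j\zeta_{t-j}=\xi_j\vee\zeta_t$ for $0\le j\le t$. So for $n\le t$, the chain rule gives the conditional mutual information
$$I(\xi_n;\zeta_t\mid\xi_0)=nh_0-H(\xi_n\mid\zeta_t)=\delta_t+\dots+\delta_{t-n+1}.$$
Taking $n=t$ and using (12), the Cesàro means of $\delta_t$ tend to zero. Hence, for each fixed $n$,
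$$\liminf_{t\to\infty}I(\xi_n;\zeta_t\mid\xi_0)=0.$$

Let $\mathcal C$ be the finite partition that records whether $x\in E'$ and, if so, its cell. Then
$$I(\mathcal C;\zeta_t\mid\xi_0)\le I(\xi_n;\zeta_t\mid\xi_0)+H(\mathcal C\mid\xi_n),$$
and the last term tends to zero with $n$. So $I(\mathcal C;\zeta_t\mid\xi_0)\to0$ along some sequence $t\to\infty$. By Pinsker's inequality, along this sequence the conditional laws of $\mathcal C$ given $\zeta_t$ and given $\xi_0$ differ by $o(1)$ in mean total variation.

By (∗), the sideways points in an atom of $\zeta_t$ lie in a single cell. Along our sequence, therefore,
$$m\{z\in U,\ x\in E',\ R_t\text{ sideways}\}\le m'(U)\int\theta^s\,d\nu_0+o(1). \tag{13}$$

The left sides of (11) and (13) sum to $m'(U)\nu_0(E')$. This contradicts (9). So all the curves in question are forward fast. The same argument for $g^{-1}$, with the same grid, shows that they are backward fast. ∎

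## 6. Proofs of the main theorems

The upper bounds were proved in §2.

**Proof of Theorem A.** Let $0<h<h_{\rm top}(f)$. Choose a horseshoe of entropy greater than $h$ that meets $\operatorname{int}S$. Apply Lemma 2 with $r$ the period of $\mu$. Then $\mu$ is the average of measures $\nu_i$ that are weakly mixing for $g$ and have positive entropy.

Choose an su-rectangle $Q$ so small that $\nu_i(Q)<1$ for all $i$. Its interior meets the support, so after relabelling $\nu_0(\operatorname{int}Q)>0$. Let $m$ be given by Proposition 7.

With positive $m$-probability, $Q$ contains $x$ and $z_1$ and no other marked point. On this event $\gamma=\partial Q$ is forward and backward fast. By ergodicity, almost every configuration visits the event, and so has such a curve among the $g^j\gamma$. Theorem 3 gives $\beta_\infty\ge h$. ∎

**Proof of Theorem B.** Suppose $\beta_k>0$ on a set of positive measure. Since $\mu^k$ is ergodic, $\beta_k$ is a positive constant, and so $h_{\rm top}(f)>0$. By (2), $f^{-1}$ has the same exponent. Given $0<h<h_{\rm top}(f)$, take $g$ and $\gamma=\partial Q$ from Lemma 2.

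We claim that the curves $g^j\gamma$ fill $X_x$ almost surely. Some of them are essential, since by ergodicity $Q$ contains exactly two marked points at some time. Suppose they do not fill. Then the essential boundary of the subsurface they fill is a nonempty multicurve. This multicurve is equivariant and depends only on the unordered configuration.

Each of its components splits the labels $\{1,\dots,k\}$ into two parts. On the disc, we also record which part is on the side of the boundary. The set of these splittings is $g$-invariant, hence almost surely constant. By exchangeability it is invariant under all permutations of the labels.

Take one splitting, and exchange two labels on opposite sides. Each side of the new splitting meets each side of the old one, counting the boundary of the disc as an extra label. Two such splittings cannot come from disjoint curves. This proves the claim.

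A finite subfamily therefore fills. By §2, it contains a forward fast curve and a backward fast curve. Theorem 3, with $m=\mu^k$, gives $\beta_\infty\ge h$. ∎

**Proof of Theorem C.** A Pesin component $\nu$ is weakly mixing up to a period [P]. It satisfies the density hypothesis of Proposition 7 by Lebesgue's density theorem.

We use three facts from [BCS, §§1.2, 1.3, 2.4]:

* The support of an ergodic SRB measure, such as $\nu$, is a homoclinic class $\mathrm{HC}(\mathcal O)$.
* For a $C^\infty$ map, every ergodic measure of positive entropy on $\mathrm{HC}(\mathcal O)$ is homoclinically related to $\mathcal O$.
* Katok's horseshoes can be chosen homoclinically related to the measure they approximate.

Hence, for $0<h<h_{\rm top}(f|_{\operatorname{supp}\nu})$, there is a horseshoe $\Lambda\subset\operatorname{supp}\nu$ that meets $\operatorname{int}S$ and has entropy greater than $h$. By (H0), it has arbitrarily small su-rectangles whose interiors have positive $\nu$-measure. The proof of Theorem A now applies with the components of $\nu$. The resulting measure $m$ is absolutely continuous with respect to $\mu^k$, so Theorem 3 gives $\beta_\infty\ge h$.

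Finally, the set with nonzero exponents is a countable union of Pesin components modulo a null set [P], and its complement carries no entropy. So $h_\mu(f)\le\sup_\nu h_\nu(f)\le\beta_\infty$, where an empty supremum is zero. ∎

## References

[A] L. Arnold, *Random Dynamical Systems*, Springer, 1998.

[AM] M. R. R. Alves, M. Meiwes, *Braid stability and the Hofer metric*, arXiv:2112.11351.

[BCS] J. Buzzi, S. Crovisier, O. Sarig, *Measures of maximal entropy for surface diffeomorphisms*, Ann. of Math. 195 (2022); arXiv:1811.02240.

[BT] M. Budišić, J.-L. Thiffeault, *Finite-time braiding exponents*, Chaos 25 (2015), 087407.

[F] M. Filippi et al., *Using braids to quantify interface growth and coherence in a rotor-oscillator flow*, arXiv:1910.12779.

[FLP] A. Fathi, F. Laudenbach, V. Poénaru, *Travaux de Thurston sur les surfaces*, Astérisque 66–67 (1979).

[GP] J.-M. Gambaudo, E. Pécou, *Dynamical cocycles with values in the Artin braid group*, Ergodic Theory Dynam. Systems 19 (1999); arXiv:math/9704230.

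[K] A. Karlsson, *Two extensions of Thurston's spectral theorem for surface diffeomorphisms*, Bull. London Math. Soc. 46 (2014).

[KH] A. Katok, B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, with a supplement by A. Katok and L. Mendoza, Cambridge, 1995.

[L] F. Ledrappier, *Positivity of the exponent for stationary sequences of matrices*, Lecture Notes in Math. 1186 (1986).

[LS] F. Ledrappier, J.-M. Strelcyn, *A proof of the estimation from below in Pesin's entropy formula*, Ergodic Theory Dynam. Systems 2 (1982).

[LY] F. Ledrappier, L.-S. Young, *The metric entropy of diffeomorphisms, I*, Ann. of Math. 122 (1985).

[Ma] H. Masai, *Topological entropy of random walks on mapping class groups*, arXiv preprint, April 2016.

[Me] M. Meiwes, *Topological entropy and orbit growth in link complements*, arXiv:2308.06047.

[P] Ya. Pesin, *Characteristic Lyapunov exponents and smooth ergodic theory*, Russian Math. Surveys 32 (1977).

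[RSSM] E. Roberts, S. Sindi, S. Smith, K. Mitchell, *Ensemble-based topological entropy calculation (E-tec)*, arXiv:1809.01005.

[T] J.-L. Thiffeault, *Braids of entangled particle trajectories*, Chaos 20 (2010); arXiv:0906.3647.

[Y] Y. Yomdin, *Volume growth and entropy*, Israel J. Math. 57 (1987).
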